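\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{aspt}[thm]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\ehat}{\hat{e}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Dcut}{\mathbf{D}_{cut}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\row}{\mathrm{row}}

\begin{document}
\title{Near-optimality of the local ensemble Kalman filter\\ with a dimension-free ensemble size}
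\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local ensemble Kalman filter (LEnKF) for linear systems with finite-range interactions. A theorem of Tong bounds its error by its ensemble covariance, provided that this covariance keeps a stable localized structure and the ensemble size grows with the logarithm of the dimension. We prove a stronger conclusion without assuming such a structure. If the local gain is averaged over radii between $l$ and $2l$, then for every system with bounded Kalman covariance, the LEnKF mean and covariance are within $\epsilon$ of the optimal ones with high probability, at any given site and any time after a short burn-in. A radius of order $\log(1/\epsilon)$ and an ensemble size of order $\epsilon^{-2}\mathrm{polylog}(1/\epsilon)$ suffice, independently of the dimension. The system may be unstable, strongly coupled and partially observed. For the usual sharp cut-off, the same result holds under a one-step contraction condition, and without that condition a correctly initialized filter is near-optimal for an exponentially long time. The all-time statement is false for the sharp cut-off in general: we construct a nilpotent system on which its ensemble covariance diverges almost surely, however large the radius and the ensemble are.
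\end{abstract}

\section{Introduction}
The ensemble Kalman filter (EnKF) replaces the covariance in the Kalman update with the empirical covariance of $K$ model runs \cite{Eve03}. In geophysical problems $K$ is far smaller than the state dimension $d$, and the method relies on localization: each component is corrected using only the observations within some radius $l$ \cite{HM98,Ott04,HKS07}. The working belief is that the required $K$ is then determined by the size of one neighborhood, and not by the size of the domain.

Tong \cite{Tong} gave a rigorous result in this direction for linear systems. His main theorem shows that the error covariance of the local EnKF (LEnKF) is dominated by the inflated and localized ensemble covariance, with high probability in long time average, once $K$ exceeds a constant multiple of $\log d$. The theorem assumes that the random ensemble covariance stays bounded and decays away from the diagonal. This is a hypothesis on the output of the algorithm, and it is verified in \cite{Tong} only for weak, dissipative dynamics with sparse observations. The theorem also does not compare the LEnKF with the optimal filter.

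Later work has made progress in other settings. De Wiljes and Tong \cite{dWT20} treat a localized nonlinear filter in continuous time, with complete and accurate observations. Al-Ghattas and Sanz-Alonso \cite{AGSA} analyze a single localized update. Del Moral, Nasri and R\'emillard \cite{DNR26} prove time-uniform convergence of the EnKF without localization for possibly unstable systems, with $K>d$. The closest result is that of Cheng, Sanz-Alonso and Waniorek \cite{CSW26}, who compare a localized square-root filter with the Kalman filter uniformly in time. Their system consists of weakly coupled blocks, their ensemble size is logarithmic in the number of blocks, and their bound has a bias proportional to the coupling strength. Their model has no system noise and allows long-range coupling, so it is not a special case of ours. For block particle filters, Rebeschini and van Handel \cite{RvH15} obtained local error bounds with no dependence on the dimension, under a weak interaction condition.

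This paper asks whether the LEnKF is close to optimal whenever the optimal filter itself has bounded error. The answer depends on how the edge of the local domain is treated. Neighboring components use different sets of observations, so their updates need not be compatible. This is one source of the localization inconsistency discussed in \cite{Tong}; see also \cite{Ner15}. We show that with a sharp cut-off the inconsistency can sustain itself and grow without bound. If the gain is averaged over radii, the inconsistency is of order $1/l$ for every ensemble, localized or not. Smoothing the local domains is standard practice \cite{Ott04,HKS07}. The particular average used here is chosen because it admits this bound.

Informally, the results are as follows.
\begin{enumerate}
\item With the averaged gain, the LEnKF is near-optimal at each site, uniformly in time and from any initialization, with $K$ independent of $d$. The same holds for the sharp cut-off under a contraction condition on the model (Theorem \ref{thm:main}).
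\item With $K$ of order $\log d$, the comparison holds in operator norm. This gives the conclusion of Tong's theorem at each fixed time, with no assumption of a localized structure (Corollary \ref{cor:op}).
\item Without the contraction condition, the sharp cut-off is near-optimal up to a time exponential in $K$ (Theorem \ref{thm:finite}).
\item It need not remain so forever, even when the signal is stable (Theorem \ref{thm:div}).
\end{enumerate}
Section \ref{sec:main} gives the precise statements. Section \ref{sec:kalman} shows that the Kalman filter is localized. Section \ref{sec:block} analyzes the LEnKF over one block of time, and Section \ref{sec:long} joins the blocks together. Section \ref{sec:cut} treats the sharp cut-off, and Section \ref{sec:conclude} lists what remains open.

\section{Main Results}\label{sec:main}
\subsection{Problem Setup}
For a matrix $M$, we write $\|M\|$ for its $l_2$ operator norm, $\|M\|_{\row}$ for its largest absolute row sum, $\|M\|_{\max}$ for its largest absolute entry, and $[M]_i$ for its $i$-th row. The Euclidean norm is $|\cdot|$, the entrywise product is $\circ$, and $a\otimes b=ab^T$.

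The sites $\{1,\dots,d\}$ carry a distance $\dist$. Let $B(i,\rho)$ be the closed ball and $\calB_\rho=\max_i\#B(i,\rho)$. A matrix has bandwidth $\rho$ if its $(i,j)$ entry vanishes whenever $\dist(i,j)>\rho$. We put $[\Dcut^\rho]_{i,j}=\unit_{\dist(i,j)\le\rho}$.

\subsubsection*{Signal and observations}
As in \cite{Tong}, the system is
\begin{equation}\label{sys}
X_{n+1}=A_nX_n+b_n+\xi_n,\qquad Y_n=HX_n+\zeta_n,
\end{equation}
where $X_0\sim\mathcal N(\mu_0,P_0)$, $\xi_n\sim\mathcal N(0,\Sigma_n)$ and $\zeta_n\sim\mathcal N(0,\sigma_o^2I)$ are independent and $\sigma_o>0$. The matrix $H$ restricts a vector to a set $\mathcal O$ of sites, and observations are indexed by their locations $o\in\mathcal O$. Let $P_n$ be the Kalman forecast covariance, that is, the covariance of $X_n$ given $Y_0,\dots,Y_{n-1}$.

\begin{aspt}\label{aspt}
\begin{enumerate}[1)]
\item The volume grows polynomially: $\calB_\rho\le V(1+\rho)^D$ for all $\rho\geq 0$.
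\item $A_n,\Sigma_n,P_0$ have bandwidth $l_0$. Moreover $\|A_n\|\le M_A$, and $m_\Sigma I\preceq\Sigma_n,P_0\preceq M_\Sigma I$ with $m_\Sigma>0$.
\item $\|P_n\|\le M_P$ for all $n$.
\end{enumerate}
\end{aspt}
Condition 3) is a uniform form of detectability. If it fails, no filter has a uniformly bounded error covariance. The positive constants $C$ and $c$ may change from line to line. They depend only on $V,D,l_0,M_A,m_\Sigma,M_\Sigma,M_P,\sigma_o$, and on $\lambda$ when condition (C) below is used. In particular they do not depend on $d,n,K$ or $l$.

\subsubsection*{The local ensemble Kalman filter}
The filter carries a forecast mean $\Xbar_n$ and a spread $\Delta\Xhat_n^{(k)}$, $k=1,\dots,K$. With inflation $r\ge1$ and gain $G_n$, they evolve as in \cite{Tong}:
\begin{equation}\label{filter}
\begin{aligned}
\Xbar_{n+1}&=A_n\big(\Xbar_n+G_n(Y_n-H\Xbar_n)\big)+b_n,\\
\Delta\Xhat^{(k)}_{n+1}&=\sqrt r\,\Big[A_n\big(\Delta\Xhat_n^{(k)}-G_n(H\Delta\Xhat^{(k)}_n+\zeta_n^{(k)})\big)+\xi_n^{(k)}\Big].
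\end{aligned}
\end{equation}
The perturbations $\xi_n^{(k)},\zeta_n^{(k)}$ are independent copies of $\xi_n,\zeta_n$. Let $x_{n,i}\in\reals^K$ collect the $i$-th components of the spread, and give $\reals^K$ the inner product $\langle u,v\rangle=K^{-1}u^Tv$, with norm $\|\cdot\|$. The ensemble covariance is $[\Chat_n]_{i,j}=\langle x_{n,i},x_{n,j}\rangle$.

The mean $\Xbar_0$ is deterministic, and the initial spread is independent of all other randomness. Let $\calF_n$ be generated by the initial spread and the perturbations at times before $n$, and let $\E_S$ denote expectation given $\calF_\infty$. The filter error $\ehat_n=X_n-\Xbar_n$ satisfies
\begin{equation}\label{error}
\ehat_{n+1}=A_n\big(\ehat_n-G_n(H\ehat_n+\zeta_n)\big)+\xi_n .
\end{equation}
We write $Q_n=\E_S\,\ehat_n\otimes\ehat_n$. The Kalman error is independent of the past observations and of $\calF_\infty$. Therefore $Q_n\succeq P_n$, and $[Q_n-P_n]_{i,i}$ is the mean square distance between the LEnKF forecast and the Kalman forecast at site $i$. The initialization enters only through a number $M_0\ge1$ with
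\[
[Q_0]_{j,j}\le M_0,\qquad \E[\Chat_0]_{j,j}\le M_0\qquad\text{for all }j.
\]

\subsubsection*{Cut-off and tapered gains}
The domain-localized gain $G_n^\rho$ of radius $\rho$ has its $i$-th row supported on $O=\mathcal O\cap B(i,\rho)$, where it equals $[\Chat_n]_{i,O}(\sigma_o^2I+[\Chat_n]_{O,O})^{-1}$. Equivalently, this row minimizes
\begin{equation}\label{ridge}
\Big\|x_{n,i}-\sum_{o\in O}g_o\,x_{n,o}\Big\|^2+\sigma_o^2|g|^2 .
\end{equation}
For an integer $l\ge2$ we consider two choices:
\[
\text{cut-off gain: } G_n=G_n^l,\qquad\qquad\text{tapered gain: } G_n=\frac1l\int_l^{2l}G_n^\rho\,d\rho .
\]
The first is the gain analyzed in \cite{Tong}. The second costs about as much as one local analysis of radius $2l$. To compute it at site $i$, one adds the observations in order of distance, and weights the change caused by an observation at distance $\rho\le 2l$ by $\min\{1,2-\rho/l\}$.

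\subsection{Main result: near-optimal performance}
\begin{thm}\label{thm:main}
Let Assumption \ref{aspt} hold and let $r=1$. Suppose that one of the following holds.
\begin{itemize}
\item[(T)] The tapered gain is used.
\item[(C)] The cut-off gain is used, and there is $\lambda<1$ such that $\|(I+\sigma_o^{-2}PH^TH)^{-1}A_n\|\le\lambda$ for all $n$ and all $m_\Sigma I\preceq P\preceq M_PI$.
\end{itemize}
Let $\epsilon,\delta\in(0,\frac12]$, and suppose that
\[
l\ge C\log(1/\epsilon),\qquad K\ge l^C\epsilon^{-2}\log(1/\delta).
\]
Then for every $n\ge l^C\log^2(M_0/\delta)$ and all sites $i,j$,
\[
\Prob\Big(\,\big|[\Chat_n-P_n]_{i,j}\big|\le\epsilon\ \text{ and }\ [Q_n-P_n]_{i,i}\le\epsilon^2\Big)\ge1-\delta .
\]
\end{thm}
The radius, the ensemble size and the burn-in time are all independent of $d$. In case (T), nothing is required of the system beyond Assumption \ref{aspt}.

Condition (C) concerns the model only. The inverse in it has norm at most $(M_P/m_\Sigma)^{1/2}$, so (C) holds if $M_A^2M_P<m_\Sigma$. This covers $\Sigma_n=P_0=\sigma_\xi^2I$ and $\|A_n\|\le0.7$, with any observation network. It also holds for $H=I$ and $M_A<1+m_\Sigma/\sigma_o^2$, which allows unstable dynamics.

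\subsection{Operator norm bounds and inflation}
Controlling all sites at once costs a factor $\log d$.
\begin{cor}\label{cor:op}
In Theorem \ref{thm:main}, suppose that $K\ge l^C\epsilon^{-2}\log(d/\delta)$ and $n\ge l^C\log^2(M_0d/\delta)$. Then with probability at least $1-\delta$,
\begin{equation}\label{op}
\|Q_n-P_n\|\le\epsilon,\qquad\|\Chat_n\circ\Dcut^{4l}-P_n\|\le\epsilon .
\end{equation}
If $r>1$ and the hypotheses hold for the system with coefficients $(\sqrt rA_n,r\Sigma_n)$, then with probability at least $1-\delta$,
\begin{equation}\label{dom}
Q_n\preceq\Chat_n\circ\Dcut^{4l}+2\epsilon I .
\end{equation}
\end{cor}
The main theorem of \cite{Tong} gives $Q_n\preceq r_*(\Chat_n\circ\Dcut^L+\rho I)$, with $r_*>1$, in time average and conditionally on a stable localized structure. Inequality \eqref{dom} has $r_*=1$, holds at each time, and needs no such condition. In exchange we require polynomial volume growth and a radius above a model-dependent threshold.

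The dependence of $K$ on $\epsilon,\delta,d$ is optimal up to the factor $l^C$. Indeed, if $A_n=0$ and $\Sigma_n=I$, the diagonal entries of $\Chat_n$ are independent $\chi^2_K/K$ variables. For small $\epsilon$ and $\delta$, one entry then needs $K\ge c\epsilon^{-2}\log(1/\delta)$, and \eqref{op} needs $K\ge c\epsilon^{-2}\log d$.

\subsection{Performance of the cut-off gain}
Without condition (C), the cut-off gain still works over very long times.
\begin{thm}\label{thm:finite}
Let Assumption \ref{aspt} hold, let $r=1$, and use the cut-off gain. Let $\Xbar_0=\mu_0$ and let the initial spread be i.i.d.\ $\mathcal N(0,P_0)$. If $\epsilon,\delta\in(0,\frac12]$, $T\geq1$, and
\[
l\ge C\log(1/\epsilon),\qquad K\ge l^C\epsilon^{-2}\log(dT/\delta),
\]
then with probability at least $1-\delta$, \eqref{op} holds for all $n\le T$.
\end{thm}
The restriction to a finite horizon cannot be removed.
\begin{thm}\label{thm:div}
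For each $l\ge6$ there is a time-invariant system on the cycle of length $d=3(l+3)$, with $\Sigma_n=P_0=I$, $\sigma_o=1$, $l_0=6$, $\|A\|\le40$ and $A^3=0$, that has the following property. For every $K\ge6$, every $r\in[1,2]$ and every initialization, the LEnKF with the cut-off gain satisfies
\[
\|\Chat_n\|\to\infty\quad\text{almost surely},\qquad\Prob\big(\|Q_n\|\ge4^n\text{ for all large }n\big)>0 .
\]
\end{thm}
Since $A^3=0$, Assumption \ref{aspt} holds with constants independent of $l$. Even the forecast that ignores all data has bounded error. Thus Theorem \ref{thm:main} is false for the cut-off gain if (C) is dropped, and the stable localized structure assumed in \cite{Tong} does not follow from detectability, or even from stability of the signal. Catastrophic divergence of the EnKF was proved for a nonlinear model in \cite{KMT15}. Here the model is linear and the cut-off is the cause.

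\section{Localized structure of the Kalman filter}\label{sec:kalman}
Call a matrix $M$ \emph{localized} if $|[M]_{j,k}|\le Ce^{-c\dist(j,k)}$. Products of two localized matrices are localized. For a site $i$ and $\gamma>0$, let $W$ be the diagonal matrix with entries $e^{-\gamma\dist(i,j)}$. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $M$ is localized, then $\|WMW^{-1}-M\|\le C\gamma$ for $\gamma\le c$. Deleting the entries at distance more than $l$ changes $M$ by at most $Ce^{-cl}$ in $\|\cdot\|$ and in $\|\cdot\|_{\row}$. Both claims follow by bounding row and column sums, using polynomial volume growth.
\item[(F2)] Suppose that all products of $t$ consecutive matrices of a sequence have operator norm at most $Ce^{-ct}$. Then the same holds, with new constants, after a sufficiently small perturbation of each factor. To see this, group the factors into products of a fixed length and norm at most $\frac12$.
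\end{itemize}

Fix $m\ge0$, and consider the Kalman filter that is told the value of $X_m$. Denote its forecast covariance by $P_s^\circ$, so that $P_m^\circ=0$. Denote its gain by $\Gamma_s$, and let $F_s=A_s(I-\Gamma_sH)$. By monotonicity of the Riccati recursion,
\[
m_\Sigma I\preceq P_s^\circ\preceq P_s\preceq M_PI\qquad(s>m).
\]
The original Kalman filter is the case $m=-1$, if we set $A_{-1}=0$ and $\Sigma_{-1}=P_0$.

\begin{lem}\label{lem:kalman}
For $m\ge-1$, $s>m$ and $t\geq 1$, the following hold.
\begin{enumerate}[a)]
\item The product $F_{s+t-1}\cdots F_s$ is at most $Ce^{-ct}$ in $\|\cdot\|$ and in $\|\cdot\|_{\row}$.
\item $P_s^\circ$ and $\Gamma_s$ are localized.
\item $\|P_s-P_s^\circ\|\le Ce^{-c(s-m)}$.
\end{enumerate}
\end{lem}
Decay results of this kind are known for the dual control problem \cite{Shin23}. We include a proof for the time-varying case. Like theirs, it inverts a space-time matrix, here by the conjugation argument of Combes and Thomas \cite{CT73}.
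\begin{proof}
Since $P_{s+1}^\circ\succeq F_sP_s^\circ F_s^T+m_\Sigma I$, we have $F_sP^\circ_sF_s^T\preceq(1-m_\Sigma/M_P)P^\circ_{s+1}$. Iteration gives a) in the norm $\|\cdot\|$.

For c), let $m\geq 0$ and run the gains $\Gamma_m,\Gamma_{m+1},\dots$ from the covariance $P_m$. This produces the covariance $P_s^\circ+\Psi P_m\Psi^T$ with $\Psi=F_{s-1}\cdots F_{m+1}A_m$. It dominates $P_s$ by optimality, and c) follows.

For b), note that given $X_m$ and the observations up to time $s$, the path $(X_{m+1},\dots,X_s)$ has precision matrix
\[
\mathsf J=\mathsf L^T\mathsf\Sigma^{-1}\mathsf L+\sigma_o^{-2}\mathsf H^T\mathsf H .
\]
Here $(\mathsf Lv)_{m+1}=v_{m+1}$, $(\mathsf Lv)_{k+1}=v_{k+1}-A_kv_k$, and $\mathsf\Sigma,\mathsf H$ are block diagonal with blocks $\Sigma_k,H$. Every path $v$ satisfies
\[
v_{k+1}=F_kv_k+(\mathsf Lv)_{k+1}+A_k\Gamma_kHv_k,\qquad\|\Gamma_k\|\le M_P/\sigma_o^2 .
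\]
By a) and Young's convolution inequality, $|v|\le C(|\mathsf Lv|+|\mathsf Hv|)$. Hence $\mathsf J\succeq cI$.

Let $W$ act at every time. Applying (F1) to $A_k,A_k^T,\Sigma_k$ gives $\|W\mathsf JW^{-1}-\mathsf J\|\le C\gamma$. So $\|W\mathsf J^{-1}W^{-1}\|\le C$ for a small fixed $\gamma$. The last diagonal block of $\mathsf J^{-1}$ is the analysis covariance $P_s^a$, and its $(i,j)$ entry is therefore at most $Ce^{-\gamma\dist(i,j)}$. Now b) follows from $\Gamma_s=\sigma_o^{-2}P_s^aH^T$, $P^\circ_{s+1}=A_sP_s^aA_s^T+\Sigma_s$ and $P^\circ_{m+1}=\Sigma_m$.

Finally, $F_s$ is localized, so (F1) and (F2) apply to $WF_sW^{-1}$ for small $\gamma$. The $(i,j)$ entry of the product in a) is thus at most $Ce^{-ct-\gamma\dist(i,j)}$. Summing over $j$ gives the bound in $\|\cdot\|_{\row}$.
\end{proof}

\section{Error analysis on one time block}\label{sec:block}
In this section $r=1$, and (T) or (C) holds. We fix a tolerance $0<\eta\le c$ and assume $l\ge C\log(1/\eta)$. In particular $l\ge l_0$, and all terms $e^{-cl}$ below are at most $\eta$. We study the block of time from $m\geq0$ to $n=m+l$, and put $R=3l^2$. One step of the filter has range at most $2l+l_0\le3l$, so the whole block has range at most $R$.

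\subsection{Sampling error}
Let $\mathcal N$ be the linear span of the system noises $[\xi_s]_j,[\zeta_s]_o$ for $m\le s<n$, with the covariance as inner product. Let $\calE=\reals^K\oplus\mathcal N$. Define a linear map $J:\calE\to\reals^K$ that is the identity on $\reals^K$ and sends each noise variable to the vector of its $K$ ensemble copies.

For a set of sites $B$, let $\calE_B$ be spanned by the vectors $x_{m,j}$, $j\in B$, and by the noise variables located in $B$. Call $B$ \emph{good} if
\[
\big|\,\|Jv\|^2-\|v\|^2\big|\le\eta\|v\|^2\qquad\text{for all }v\in\calE_B .
\]
Let $\chi_B$ be the larger of $1$ and the norm of $J$ on $\calE_B$.

\begin{lem}\label{lem:sample}
If $\#B\le2\calB_R$ and $K\ge C\eta^{-2}l\calB_R$, then
\[
\Prob(B\text{ is not good}\mid\calF_m)\le3e^{-c\eta^2K},\qquad\E[\chi_B^p\mid\calF_m]\le C^p\quad(1\le p\le K).
\]
\end{lem}
\begin{proof}
Both summands of $\calE_B$ have dimension at most $4l\calB_R$. In orthonormal bases, the restriction of $J$ is $[U,\ K^{-1/2}Z]$. Here $U$ is $\calF_m$-measurable with orthonormal columns, and $Z$ is a standard Gaussian matrix independent of $\calF_m$. The nonzero blocks of $J^TJ-I$ are $K^{-1/2}U^TZ$, its transpose, and $K^{-1}Z^TZ-I$.

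For an $a\times b$ standard Gaussian matrix with $a\geq b$, each of the bounds $s_{\max}\le\sqrt a+\sqrt b+t$ and $s_{\min}\ge\sqrt a-\sqrt b-t$ on the singular values fails with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS01}. Apply this to $U^TZ$ and $Z$ with $t=c\eta\sqrt K$ to get the first claim. The second follows from $\chi_B\le1+K^{-1/2}\|Z\|$ and the same tail bound.
\end{proof}

Now fix a realization of the ensemble, so that the gains are constant matrices. Define $x^\circ_s\in\calE^d$ by $x^\circ_m=x_m$ and
\[
y_s=Hx_s^\circ+\zeta_s,\qquad\tilde x_s=x^\circ_s-G_sy_s,\qquad x^\circ_{s+1}=A_s\tilde x_s+\xi_s .
\]
Then $Jx_{s,j}^\circ=x_{s,j}$ and $x^\circ_{s,j}\in\calE_{B(j,3l(s-m))}$. Let $\Phi$ be the product of the matrices $A_s(I-G_sH)$ over the block. By \eqref{error}, there is a single $\psi\in\mathcal N^d$ such that
\begin{equation}\label{transfer}
x_n^\circ=\Phi x_m+\psi,\qquad\ehat_n=\Phi\ehat_m+\psi .
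\end{equation}
Given $\calF_\infty$, $\psi$ is centered and independent of $\ehat_m$. Thus $x_n^\circ$ carries information on both the ensemble and the true error.

We compare $x^\circ$ with the error of the Kalman filter restarted at time $m$. Set $z_m=0$ and
\[
\nu_s=Hz_s+\zeta_s,\qquad\tilde z_s=z_s-\Gamma_s\nu_s,\qquad z_{s+1}=A_s\tilde z_s+\xi_s .
\]
The Gram matrix of $z_s$ is $P_s^\circ$. Put $u_s=x_s^\circ-z_s$ and $\tilde u_s=\tilde x_s-\tilde z_s$, so that $u_{s+1}=A_s\tilde u_s$.

Let $\mathcal V_s$ be spanned by $\reals^K$ and the components of the innovations $\nu_m,\dots,\nu_{s-1}$. By induction, the components of $u_s$ lie in $\mathcal V_s$, and those of $y_s=\nu_s+Hu_s$ lie in $\mathcal V_{s+1}$. Kalman errors are orthogonal to past innovations, so componentwise
\begin{equation}\label{orth}
z_s\perp\mathcal V_s,\qquad\tilde z_s\perp\mathcal V_{s+1}.
\end{equation}

\subsection{Localization inconsistency}
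Let $\Pi_{s,j}^\rho$ be the orthogonal projection of $\calE$ onto the span of the $y_{s,o}$ with $\dist(j,o)\le\rho$. Define
\[
T_{s,j}=\Pi_{s,j}^l\quad\text{in case (C)},\qquad T_{s,j}=\frac1l\int_l^{2l}\Pi^\rho_{s,j}\,d\rho\quad\text{in case (T)}.
\]
In both cases $0\preceq T_{s,j}\preceq I$. The next lemma is the only place where the taper is used. It holds for every ensemble.

\begin{lem}\label{lem:lip}
In case (T), $\|T_{s,j}-T_{s,k}\|\le\dist(j,k)/l$.
\end{lem}
\begin{proof}
Let $h=\dist(j,k)$. Since $B(k,\rho)\subset B(j,\rho+h)$, we have $\Pi_{s,k}^\rho\preceq\Pi_{s,j}^{\rho+h}$. Therefore
\[
T_{s,k}-T_{s,j}\preceq\frac1l\int_{2l}^{2l+h}\Pi_{s,j}^\rho\,d\rho-\frac1l\int_l^{l+h}\Pi^\rho_{s,j}\,d\rho\preceq\frac hl\,I .
\]
Exchanging $j$ and $k$ gives the lower bound.
\end{proof}

Fix a site $i$, and let $\mathcal C_s=B(i,3l(n-s)-2l)$ for $m\le s<n$.
\begin{lem}\label{lem:proj}
If $B(i,R)$ is good and $j\in\mathcal C_s$, then $\|\tilde x_{s,j}-(I-T_{s,j})x^\circ_{s,j}\|\le2\eta\|x^\circ_{s,j}\|$.
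\end{lem}
\begin{proof}
The vectors $x^\circ_{s,k}$ with $k\in B(j,2l)$ lie in $\calE_{B(i,R)}$ and are orthogonal to the components of $\zeta_s$. For $v$ in their span and $w$ in the span of those components, define $\mathfrak q(v+w)=\|Jv\|^2+\|w\|^2$. This quadratic form differs from $\|\cdot\|^2$ by at most $\eta\|\cdot\|^2$.

Let $\rho\le2l$ and $f=x^\circ_{s,j}-[G_s^\rho y_s]_j$. The objective \eqref{ridge} equals $\mathfrak q(x^\circ_{s,j}-\sum g_oy_{s,o})$. So $f$ is $\mathfrak q$-orthogonal to the range of $\Pi^\rho_{s,j}$, and $\mathfrak q(f)\le\mathfrak q(x^\circ_{s,j})$. These two facts give
\[
\|\Pi_{s,j}^\rho f\|\le\eta\|f\|\le2\eta\|x^\circ_{s,j}\| .
\]
Also $f-(I-\Pi_{s,j}^\rho)x^\circ_{s,j}=\Pi_{s,j}^\rho f$. Take $\rho=l$ in case (C), and average over $\rho$ in case (T).
\end{proof}

\subsection{Comparison with the Kalman filter}
Define the local amplitudes
\[
\bar x_s=\max_{j\in B(i,3l(n-s))}\|x_{s,j}\|,\qquad\bar e_s=\max_{j\in B(i,3l(n-s))}[Q_s]_{j,j}^{1/2}.
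\]
Comparing with $g=0$ in \eqref{ridge}, and using convexity for the tapered gain, we have
\begin{equation}\label{gain}
\big\|x_{s,j}-[G_sHx_s]_j\big\|^2+\sigma_o^2\big|[G_s]_j\big|^2\le\|x_{s,j}\|^2 .
\end{equation}

\begin{prop}\label{prop:block}
If $B(i,R)$ is good, then
\[
\|u_{n,i}\|\le C\eta(1+\bar x_m),\qquad\sum_j|[\Phi]_{i,j}|\le C\calB_R\,\eta\,(1+\bar x_m)^2 .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: a linear recursion.} Let $m<s<n$, and let $\Gamma_s'$ be $\Gamma_s$ with the entries at distance more than $l$ deleted. Then
\[
x_s^\circ=\tilde z_s+\Gamma_s'y_s+(I-\Gamma_s'H)u_s+(\Gamma_s-\Gamma_s')\nu_s .
\]
Apply $I-T_{s,j}$ to the $j$-th component. The first term is unchanged, by \eqref{orth}. The second is annihilated. The last has norm at most $Ce^{-cl}$, by Lemma \ref{lem:kalman} b) and (F1).

Let $S_s$ be the block diagonal operator on $\calE^d$ with blocks $I-T_{s,j}$, and put
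\[
M_s=(I-\Gamma_sH)A_{s-1},\qquad M_s'=(I-\Gamma'_sH)A_{s-1}.
\]
Since $\|z_{s,j}\|^2\le M_P$, Lemma \ref{lem:proj} gives
\begin{equation}\label{rec}
\tilde u_s=S_sM_s'\tilde u_{s-1}+f_s,\qquad\|f_{s,j}\|\le C\eta\big(1+\|[A_{s-1}\tilde u_{s-1}]_j\|\big)\quad\text{for }j\in\mathcal C_s .
\end{equation}

\textbf{Step 2: contraction.} A scalar matrix has the same operator norm on $\calE^d$ as on $\reals^d$, and $\|S_s\|\le1$. We claim that there are constants $t_0$ and $\lambda_0<1$ with
\[
\|S_{s+t_0}M_{s+t_0}\cdots S_{s+1}M_{s+1}\|\le\lambda_0+C/l .
\]
In case (C), take $t_0=1$ and $\lambda_0=\lambda$, since $I-\Gamma_sH=(I+\sigma_o^{-2}P_s^\circ H^TH)^{-1}$.

In case (T), use Lemma \ref{lem:kalman} a) to choose $t_0$ such that
\[
\|M_{s+t_0}\cdots M_{s+1}\|=\|(I-\Gamma_{s+t_0}H)F_{s+t_0-1}\cdots F_{s+1}A_s\|\le\tfrac12=:\lambda_0 .
\]
The $(j,k)$ block of the commutator $S_sM_{s'}-M_{s'}S_s$ is $[M_{s'}]_{j,k}(T_{s,k}-T_{s,j})$. Since $M_{s'}$ is localized, Lemma \ref{lem:lip} bounds the commutator by $C/l$. Moving all factors $S$ to the left takes at most $t_0^2$ commutations, which proves the claim.

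The weight $W$ centered at $i$ commutes with $S_s$, and $\|WM_s'W^{-1}-M_s\|\le C(\gamma+e^{-cl})$ by (F1). Fix a small $\gamma$. For $l\geq C$, every product of $t_0$ consecutive factors $WS_sM_s'W^{-1}$ then has norm at most $\lambda_1=(1+\lambda_0)/2$.

\textbf{Step 3: iteration.} Define $v_m=\unit_{\mathcal C_m}\tilde u_m$ and $v_s=S_sM_s'v_{s-1}+\unit_{\mathcal C_s}f_s$. The bandwidth of $M_s'$ is at most $2l$, so $v_s=\tilde u_s$ on $\mathcal C_s$. The squared weights have sum at most $C$. Hence \eqref{rec} gives
\[
\|W\unit_{\mathcal C_s}f_s\|\le C\eta(1+\|Wv_{s-1}\|),
\]
and Step 2 yields
\[
\|Wv_{s+t_0}\|\le(\lambda_1+C\eta)\|Wv_s\|+C\eta .
\]
Since $\tilde z_m=0$, Lemma \ref{lem:proj} gives $\|Wv_m\|\le C\bar x_m$. A single step increases $\|Wv_s\|+\eta$ by at most a constant factor. Therefore $\|Wv_{n-1}\|\le C(e^{-cl}\bar x_m+\eta)$. The first bound follows, because $u_n=A_{n-1}\tilde u_{n-1}$ and $B(i,l_0)\subset\mathcal C_{n-1}$.

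\textbf{Step 4: the transfer matrix.} Write $\Phi=\Phi^+A_m(I-G_mH)$, where $\Phi^+$ is the product over $m<s<n$. The orthogonal projection of $u_{n,i}$ onto the span of the components of $\xi_m$ is
\[
[\Phi^+-F_{n-1}\cdots F_{m+1}]_i\,\xi_m .
\]
As $\Sigma_m\succeq m_\Sigma I$, the first bound and Lemma \ref{lem:kalman} a) give $|[\Phi^+]_i|\le C\eta(1+\bar x_m)$. This row has at most $\calB_R$ nonzero entries. By \eqref{gain}, the rows of $A_m(I-G_mH)$ that it multiplies have absolute sums at most $C\calB_R^{1/2}(1+\bar x_m)$. The second bound follows.
\end{proof}

When the block is not good, or the ensemble is large, we use cruder estimates.
\begin{lem}\label{lem:crude}
With $\chi=\chi_{B(i,R)}$, we always have
\[
1+\bar x_n\le(C\chi)^l(1+\bar x_m),\qquad1+\bar e_n\le(C\chi)^{l^2}(1+\bar x_m)^l(1+\bar e_m).
\]
\end{lem}
\begin{proof}
By \eqref{gain}, for $j\in\mathcal C_s$ the perturbation $J[G_s\zeta_s]_j$ has norm at most $\chi\|x_{s,j}\|$. Also $\|J[\xi_s]_j\|\le C\chi$ and $\|A_s\|_{\row}\le C$. So $1+\bar x_{s+1}\le C\chi(1+\bar x_s)$. Next, \eqref{error} and \eqref{gain} give
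\begin{equation}\label{crude}
1+\bar e_{s+1}\le C\calB_{2l}^{1/2}(1+\bar x_s)(1+\bar e_s).
\end{equation}
Iterate both inequalities $l$ times, and use $\calB_{2l}\le C^l$.
\end{proof}

\section{Long time stability}\label{sec:long}
If $K$ does not grow with $d$, then in a large system some regions fail to be good during every block. We show that the errors created there are unlikely to reach a prescribed site at a prescribed time.

\subsection{Propagation of rare sampling failures}
In the next lemma, $\omega$ measures sampling failures, $h$ their effect on the ensemble, and $g$ the resulting effect on the true error. The counting argument is of the type used for greedy lattice animals \cite{CGGK93}.

\begin{lem}\label{lem:perc}
Let $\mathcal G_k$ be a filtration. Let $\omega_{k,j}$ be nonnegative integer random variables that are $\mathcal G_{k+1}$-measurable and satisfy $\E[e^{\theta\omega_{k,j}}\mid\mathcal G_k]\le2$. Let $\Lambda,a\ge1$, and suppose that nonnegative $h,g$ satisfy, for $k\ge1$,
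\begin{equation}\label{hg}
h_{k,j}\le\omega_{k,j}+\max_{j'\in B(j,R)}(h_{k-1,j'}-1)^+,\qquad g_{k,j}\le\Lambda h_{k,j}+\max_{j'\in B(j,R)}(g_{k-1,j'}-1)^+ .
\end{equation}
Let $\mathcal I$ be the event that $h_{0,j}\le\omega_{0,j}+a$ and $g_{0,j}\le\Lambda h_{0,j}+a$ for all $j\in B(i,\kappa R)$. If $\kappa\ge20\Lambda a^2$ and $\theta\ge C\log(\Lambda R)$, then
\[
\Prob(\mathcal I\cap\{g_{\kappa,i}>0\})\le e^{-\theta/4}.
\]
\end{lem}
\begin{proof}
A path from $(k,j)$ with $\tau\le k+1$ vertices visits the levels $k,k-1,\dots,k-\tau+1$, moving a distance at most $R$ at each step. Define
\[
h^*_{k,j}=\max\Big\{\sum\omega-\tfrac12(\tau-1)\Big\},
\]
where the maximum is over paths from $(k,j)$ and the sum is along the path. This is a nonnegative multiple of $\frac12$.

\textbf{Step 1: removing the initial condition.} Suppose that $\mathcal I$ holds and $g_{\kappa,i}>0$. Unrolling \eqref{hg} gives $h_{k,j}\le h^*_{k,j}+(a-k/2)^+$ at every vertex reachable from $(\kappa,i)$. It also gives a path from $(\kappa,i)$ with
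\[
\Lambda\sum h+a\unit_{\tau=\kappa+1}>\tau-1 .
\]
If $\tau\le\kappa/2$, the terms containing $a$ vanish. Then $\Lambda\sum h^*>\tau-1$, and in particular $\sum h^*\ge\frac12$. If $\tau>\kappa/2$, then $\Lambda\sum h^*>\tau-5\Lambda a^2\ge\tau/2$. In both cases
\begin{equation}\label{heavy}
\sum h^*\ge\tau/(2\Lambda).
\end{equation}

\textbf{Step 2: events of finite range.} For $u\ge1$, let $E_{k,j}(u)$ be the event that some path from $(k,j)$ with $\min\{u,k+1\}$ vertices has $\sum\omega\ge u/2$. If $h^*_{k,j}>0$, take a maximizing path and let $u=2\sum\omega$. This path has at most $u$ vertices, so after extending it we see that $E_{k,j}(u)$ occurs. Hence
\[
h^*_{k,j}\le\sum_{u\geq 1}u\,\unit_{E_{k,j}(u)} .
\]
The event $E_{k,j}(u)$ belongs to $\mathcal G_{k+1}$. By the exponential Markov inequality and a union bound over paths, its probability given $\mathcal G_{(k-u+1)^+}$ is at most $p^u$, where $p=2\calB_Re^{-\theta/2}$. So any $v$ such events, at levels that are at least $u$ apart, occur together with probability at most $p^{uv}$.

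\textbf{Step 3: counting.} By \eqref{heavy} and $\sum u^{-2}<2$, there is a $u$ such that $E(u)$ occurs at no fewer than $\tau/(4\Lambda u^3)$ vertices of the path. Keeping one residue class of levels modulo $u$, we obtain $v\ge1$ such vertices, with $\tau\le4\Lambda u^4v$ and with levels at least $u$ apart.

Let $\Delta_1,\dots,\Delta_v\ge0$ be the successive level differences, starting from $\kappa$. Given these, there are at most $\prod_t\calB_{R\Delta_t}$ choices of positions. Also $\sum_t\Delta_t\le\tau$, so $1\le\exp(v-\sum_t\Delta_t/(4\Lambda u^4))$. The probability in question is therefore at most
\[
\sum_{u,v\ge1}\Big(e\,p^u\sum_{\Delta\ge0}\calB_{R\Delta}\,e^{-\Delta/(4\Lambda u^4)}\Big)^v\le\sum_{u,v\ge1}\Big(CR^D(\Lambda u^4)^{D+1}p^u\Big)^v .
\]
For $\theta\ge C\log(\Lambda R)$, the last bracket is at most $\frac14e^{-\theta u/4}$, and the sum is at most $e^{-\theta/4}$.
\end{proof}

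\subsection{Error analysis}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta=\epsilon l^{-C_1}$, with $C_1$ so large that $\calB_{3R}^2\eta/\epsilon$ is smaller than a suitable constant. If the constant in the theorem is large enough, the hypotheses of Section \ref{sec:block} and Lemma \ref{lem:sample} hold. Write $n=n_0+(\kappa+1)l$ with $0\le n_0<l$. Block $k$ runs from $n_k=n_0+kl$ to $n_{k+1}$, and we put $\mathcal G_k=\calF_{n_k}$.

\textbf{Step 1: the two recursions.} Let $\bar x_{k,j}$ and $\bar e_{k,j}$ be the maxima over $B(j,R)$ of $\|x_{n_k,j'}\|$ and of $[Q_{n_k}]_{j',j'}^{1/2}$. Put $M_*=4M_P^{1/2}+2$. If $B(j,R)$ is good in block $k$, then Proposition \ref{prop:block} gives
\[
\|x_{n_{k+1},j}\|\le2M_P^{1/2}+C\eta(1+\bar x_{k,j})\le\max\{M_*,\bar x_{k,j}/e\}.
\]
If also $\bar x_{k,j}\le M_*$, then by \eqref{transfer},
\[
[Q_{n_{k+1}}]_{j,j}^{1/2}\le M_P^{1/2}+C\eta+C\calB_R\eta\,\bar e_{k,j}\le\max\{M_*,\bar e_{k,j}/e\}.
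\]
Let $\omega_{k,j}=0$ if $B(j,R)$ is good in block $k$. Otherwise let $\omega_{k,j}=\lceil l\log(C_2\chi)\rceil$, where $\chi=\chi_{B(j,R)}$ for that block and $C_2$ is large. With $\Lambda=C_3l^2$, define
\[
h_{k,j}=\omega_{k,j}+\big\lceil\log^+(\bar x_{k,j}/M_*)\big\rceil,\qquad g_{k,j}=\Lambda h_{k,j}+\log^+(\bar e_{k,j}/M_*).
\]
We claim that
\[
\log^+\frac{\|x_{n_{k+1},j}\|}{M_*}\le(h_{k,j}-1)^+,\qquad\log^+\frac{[Q_{n_{k+1}}]^{1/2}_{j,j}}{M_*}\le(g_{k,j}-1)^+ .
\]
The first inequality was shown above when $\omega_{k,j}=0$, and it follows from Lemma \ref{lem:crude} otherwise. The second was shown above when $h_{k,j}=0$. When $h_{k,j}\ge1$ it follows from Lemma \ref{lem:crude} for $C_3$ large, since $\chi\le2$ on good sets. As $h$ takes integer values, \eqref{hg} holds.

Let $\theta=c'\eta^2K/l$ with $c'$ small. By Lemma \ref{lem:sample} and the Cauchy--Schwarz inequality,
\[
\E[e^{\theta\omega_{k,j}}\mid\mathcal G_k]\le1+\big(3e^{-c\eta^2K}\big)^{1/2}C^{\theta l}\le2 .
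\]

\textbf{Step 2: the initial condition.} Averaging over $\zeta_s^{(k)}$ in \eqref{filter} and using \eqref{gain}, we get
\[
\max_j\E\|x_{s+1,j}\|^2\le C\big(1+\max_j\E\|x_{s,j}\|^2\big).
\]
So $\E\|x_{s,j}\|^2\le C^lM_0$ for $s\le l$. The ball $B(i,(\kappa+2)R)$ has at most $n^C$ sites. By Markov's inequality, with probability at least $1-\delta/4$ we have $\|x_{s,j}\|\le C^l(nM_0/\delta)^C$ on this ball for all $s\le n_0$. Applying the one-step bound \eqref{crude} $n_0$ times, we see that $\mathcal I$ then holds with
\[
a=Cl\big(l+\log(nM_0/\delta)\big).
\]
The lower bound on $n$ gives $\kappa\ge20\Lambda a^2$. The lower bound on $K$ gives $\theta\ge C\log(\Lambda R/\delta)$.

Apply Lemma \ref{lem:perc} at $i$ and at $j$, and apply Lemma \ref{lem:sample} to $B(i,R)\cup B(j,R)$. With probability at least $1-\delta$, we have $g_{\kappa,i}=g_{\kappa,j}=0$, and this union is good in the last block.

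\textbf{Step 3: the last block.} On this event, the amplitudes $\bar x$ and $\bar e$ at the start of the last block are at most $M_*$ near $i$ and $j$. Proposition \ref{prop:block} gives $\|u_{n,i}\|,\|u_{n,j}\|\le C\eta$. The vector $\psi-z_n$ is the $\mathcal N$-component of $u_n$. So \eqref{orth} gives
\begin{equation}\label{gram}
\langle x^\circ_{n,i},x^\circ_{n,j}\rangle=[P_n^\circ]_{i,j}+O(\eta^2),\qquad\langle\psi_i,\psi_j\rangle=[P^\circ_n]_{i,j}+O(\eta^2).
\end{equation}
Goodness of the union gives $[\Chat_n]_{i,j}=\langle x^\circ_{n,i},x^\circ_{n,j}\rangle+O(\eta)$. Together with Lemma \ref{lem:kalman} c), this shows $|[\Chat_n-P_n]_{i,j}|\le C\eta\le\epsilon$. Finally, by \eqref{transfer} and $P_n^\circ\preceq P_n$,
\[
[Q_n]_{i,i}\le\|\psi_i\|^2+M_*^2\Big(\sum_{j'}|[\Phi]_{i,j'}|\Big)^2\le[P_n]_{i,i}+C\calB_R^2\eta^2\le[P_n]_{i,i}+\epsilon^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:op}]
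Run the preceding proof with $\delta/(3d^2)$ in place of $\delta$. With probability at least $1-\delta$, its final event holds for all pairs $i,j$, and $g$ vanishes at all sites in each of the last $\lceil\log d\rceil+1$ blocks. Since $P_n$ is localized,
\[
\|\Chat_n\circ\Dcut^{4l}-P_n\|\le C\calB_{4l}\eta+Ce^{-cl}\le\epsilon .
\]
In each of these blocks, $\Phi$ has bandwidth $R$, so $\|\Phi\|\le C\calB_R^{3/2}\eta\le\frac12$. The Gram matrix $\Psi$ of $\psi$ has bandwidth $3R$. By \eqref{gram} and Lemma \ref{lem:kalman}, $\|\Psi-P_{n_{k+1}}\|\le C\calB_{3R}\eta$. Moreover,
\[
Q_{n_{k+1}}=\Phi Q_{n_k}\Phi^T+\Psi .
\]
At the start of the first of these blocks, $\|Q\|\le\operatorname{tr}Q\le dM_*^2$. After $\lceil\log d\rceil$ blocks we therefore have $\|Q\|\le C$. The last block then gives $\|Q_n-P_n\|\le C\calB_R^3\eta^2+C\calB_{3R}\eta\le\epsilon$.

For $r>1$, the spread and the gains are those of the uninflated filter for the system $(\sqrt rA_n,r\Sigma_n)$. Let $Q_n^r$ be the error matrix of that filter, with $Q_0^r=Q_0$. Its recursion is that of $Q_n$ with the right side multiplied by $r$. So $Q_n\preceq Q_n^r$ by induction, and \eqref{dom} follows from \eqref{op} for that system.
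\end{proof}

\section{LEnKF with the cut-off gain}\label{sec:cut}
\subsection{Near-optimality over a finite horizon}
We use the following consequence of \cite[Theorem 2.1 b)]{Tong}. Let $a_k\in\reals^d$ be fixed, let $z_k$ be i.i.d.\ centered Gaussian vectors, and let $Z=K^{-1}\sum_k(a_k+z_k)\otimes(a_k+z_k)$. Then for $0<t\le1$,
\begin{equation}\label{conc}
\Prob\big(\|Z-\E Z\|_{\max}>t\|\E Z\|_{\max}\big)\le8d^2e^{-cKt^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Here $\Gamma_s$ is the gain of the original Kalman filter, and $\Gamma_s'$ is its truncation at distance $l$. Let $\eta=\epsilon l^{-C_1}$ with $C_1$ large, so that $\calB_{4l}^3\eta/\epsilon$ is small. The bound on $l$ gives $e^{-cl}\le\eta$.

\textbf{Step 1: the gain.} Suppose that
\begin{equation}\label{basin}
\|\Chat_s-P_s\|_{\max}\le\eta .
\end{equation}
Let $O=\mathcal O\cap B(j,l)$. Subtracting the normal equations of the two gains gives
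\[
[G_s-\Gamma_s']_{j,O}\big(\sigma_o^2I+[\Chat_s]_{O,O}\big)=\big[(I-\Gamma'_sH)(\Chat_s-P_s)+(\Gamma_s-\Gamma'_s)HP_s\big]_{j,O}.
\]
The entries on the right are $O(\eta)$, so $|[G_s-\Gamma'_s]_j|\le C\calB_l^{1/2}\eta$. Hence $G_s-\Gamma_s$ is at most $C\calB_l^{3/2}\eta$ in $\|\cdot\|$ and in $\|\cdot\|_{\row}$. By Lemma \ref{lem:kalman} a) and (F2), products of the matrices $\widehat F_s=A_s(I-G_sH)$ decay exponentially in both norms for as long as \eqref{basin} holds.

\textbf{Step 2: the covariances.} Let $\mathcal R_s(M)=\widehat F_sM\widehat F_s^T+\sigma_o^2A_sG_sG_s^TA_s^T+\Sigma_s$. Completing the square in $G_s$ gives
\begin{equation}\label{joseph}
\mathcal R_s(M)-P_{s+1}=\widehat F_s(M-P_s)\widehat F_s^T+A_s(G_s-\Gamma_s)(\sigma_o^2I+HP_sH^T)(G_s-\Gamma_s)^TA_s^T .
\end{equation}
Under \eqref{basin}, the last term has norm at most $C\calB_l^3\eta^2$, and $\|\mathcal R_s(\Chat_s)\|_{\max}\le C$.

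We have $Q_{s+1}=\mathcal R_s(Q_s)$ and $\E[\Chat_{s+1}\mid\calF_s]=\mathcal R_s(\Chat_s)$. Fix a small constant $c_1$. By \eqref{conc} and a union bound, the following holds with probability at least $1-\delta$. First, $\|\Chat_0-P_0\|_{\max}\le c_1\eta$. Second, $\|\Chat_{s+1}-\mathcal R_s(\Chat_s)\|_{\max}\le c_1\eta$ for each $s<T$ at which \eqref{basin} holds.

Work on this event, and suppose that \eqref{basin} holds for all $s<n$, where $n\le T$. Iterate \eqref{joseph}, using $Q_0=P_0$ and $\|FMF^T\|_{\max}\le\|F\|_{\row}^2\|M\|_{\max}$. This gives
\[
\|\Chat_n-P_n\|_{\max}\le C(c_1\eta+\calB_l^3\eta^2)\le\eta,\qquad\|Q_n-P_n\|\le C\calB_l^3\eta^2\le\epsilon .
\]
By induction, these bounds hold for all $n\le T$. Finally, $\|\Chat_n\circ\Dcut^{4l}-P_n\|\le\calB_{4l}\eta+Ce^{-cl}\le\epsilon$.
\end{proof}

\subsection{Divergence for a nilpotent system}
The construction uses pairs of sites that carry the same signal but see different observations. The dynamics amplify the difference within each pair. This does no harm to the signal, but it amplifies the discrepancy created by the cut-off.

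\begin{proof}[Proof of Theorem \ref{thm:div}]
All constants in this proof are absolute.

\textbf{Step 1: the system.} Observe the three sites $o_\beta=\beta(l+3)$, $\beta\in\mathbb Z/3\mathbb Z$. Around each $o_\beta$, label six sites by their offsets:
\[
\begin{array}{c|cccccc}
\text{label}&\mathsf a^-&\mathsf a&\mathsf y&\mathsf p&\mathsf b&\mathsf p^+\\\hline
\text{offset}&-3&-1&0&1&2&3
\end{array}
\]
All six are within distance $l$ of $o_\beta$. The site $\mathsf p^+$ is also within distance $l$ of $o_{\beta+1}$, and $\mathsf a^-$ is within distance $l$ of $o_{\beta-1}$. These sites see no other observations. Within each group, define
\begin{gather*}
[Av]_{\mathsf y}=20v_{\mathsf a},\qquad[Av]_{\mathsf b}=20(v_{\mathsf a}-v_{\mathsf a^-}),\\
[Av]_{\mathsf p}=[Av]_{\mathsf p^+}=20v_{\mathsf b},\qquad[Av]_{\mathsf a}=[Av]_{\mathsf a^-}=20(v_{\mathsf p}-v_{\mathsf p^+}).
\end{gather*}
All other rows of $A$ are zero. The absolute row and column sums are at most $40$. The vector $Av$ has equal entries within both pairs. So $A^2v$ vanishes at $\mathsf a,\mathsf a^-,\mathsf b$, and $A^3v=0$.

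\textbf{Step 2: one step of the filter.} Consider the twelve ensemble vectors at the sites $\mathsf y,\mathsf a,\mathsf b,\mathsf p$ of the three groups. Let $\mu$ be their smallest norm, and let $y_\beta,a_\beta,b_\beta,p_\beta\in\reals^K$ be their unit directions. Define
\begin{gather*}
c_\beta=\langle a_\beta,y_{\beta-1}\rangle,\quad s_\beta=\langle y_\beta,y_{\beta+1}\rangle,\quad t_\beta=\langle a_\beta,y_\beta\rangle,\quad w_\beta=\langle a_\beta,y_{\beta+1}\rangle,\quad v_\beta=\langle a_\beta,a_{\beta+1}\rangle,\\
\vartheta=\max_\beta\max\{|s_\beta|,\,|t_\beta|,\,1.2|w_\beta|,\,5|v_\beta|\}.
\end{gather*}
Let $N\ge1$ bound the norms of the $21$ perturbation vectors used in this step at the labeled sites and the observations. Let it also bound the differences of the ensemble vectors within each pair. Put $\tau=N/\mu$. Assume that $\vartheta$ and $\tau$ are smaller than a suitable constant, and that
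\begin{equation}\label{adm}
\tfrac14\le|c_\beta|\le\tfrac12,\qquad|\langle b_\beta,a_{\beta+1}\rangle|\ge0.9,\qquad|\langle p_\beta,y_{\beta+1}\rangle|\ge\tfrac13 .
\end{equation}

At a labeled site with ensemble vector $f$, the one or two visible observed vectors are nearly orthogonal and have norms at least $\mu$. Let $\Pi$ be the projection onto their span. The minimizer of \eqref{ridge} has $|g|\le C\|f\|/\mu$, and $\sum g_ox_{n,o}=\Pi f+O(\|f\|/\mu^2)$. So the analyzed vector, including the observation perturbation, is $(I-\Pi)f+O(\tau\|f\|)$.

Let $\Pi^\perp_\beta$ project onto the orthogonal complement of $y_\beta$, and let $e_\beta^\pm$ be the unit vector along $\Pi_\beta^\perp y_{\beta\pm1}$. The new vectors at $\mathsf y,\mathsf b,\mathsf p,\mathsf a$ are, respectively,
\begin{equation}\label{map}
\Pi^\perp_\beta a_\beta,\qquad\langle a_\beta,e_\beta^-\rangle e_\beta^-,\qquad\Pi_\beta^\perp b_\beta,\qquad\langle p_\beta,e_\beta^+\rangle e_\beta^+,
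\end{equation}
each perturbed by $O(\tau)$ and then multiplied by $20\sqrt r$ times the norm of the corresponding old vector. By \eqref{adm},
\begin{equation}\label{pb}
|\langle\Pi_\beta^\perp b_\beta,a_{\beta+1}\rangle|=|\langle b_\beta,a_{\beta+1}\rangle-\langle b_\beta,y_\beta\rangle c_{\beta+1}|\ge0.4 .
\end{equation}
So the four vectors in \eqref{map} have norms at least $1-O(\vartheta)$, $\frac14-O(\vartheta)$, $0.4$ and $\frac13-O(\vartheta)$. Marking new quantities with primes, we obtain $\mu'\ge4\mu$.

\textbf{Step 3: stability of the directions.} The signs of the unit vectors do not affect any of our conditions. Up to sign and to errors $O(\vartheta^2+\tau)$,
\[
y'_\beta=a_\beta-t_\beta y_\beta,\qquad a'_\beta=y_{\beta+1}-s_\beta y_\beta .
\]
Taking inner products gives, with errors of the same order,
\[
c'_\beta=c_{\beta-1},\quad s'_\beta=v_\beta-c_{\beta+1}t_\beta,\quad t'_\beta=w_\beta,\quad w'_\beta=-c_{\beta+1}s_\beta,\quad v'_\beta=0 .
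\]
Since $|c_\beta|\le\frac12$, it follows that
\begin{equation}\label{contract}
\vartheta'\le\tfrac56\vartheta+C(\vartheta^2+\tau)\le0.9\vartheta+C\tau,\qquad\big||c'_\beta|-|c_{\beta-1}|\big|\le C(\vartheta+\tau).
\end{equation}
The last two conditions in \eqref{adm} are also reproduced. Indeed, $b'_\beta$ and $a'_{\beta+1}$ both equal $\pm y_{\beta-1}+O(\vartheta+\tau)$. Also $y'_{\beta+1}=a_{\beta+1}+O(\vartheta+\tau)$, so \eqref{pb} gives $|\langle p'_\beta,y'_{\beta+1}\rangle|\ge0.4-O(\vartheta+\tau)$.

\textbf{Step 4: divergence of the ensemble.} Since $K\ge6$, we can choose six orthonormal vectors $y_\beta,n_\beta$. Set
\[
a_\beta=\tfrac38y_{\beta-1}+\tfrac{\sqrt{55}}8n_\beta,\qquad b_\beta=a_{\beta+1},\qquad p_\beta=y_{\beta+1}.
\]
This configuration has $\vartheta=0$ and $c_\beta=\frac38$, and it satisfies \eqref{adm} strictly. Let $\mathcal U$ be the open set of spreads whose directions are close to it, whose pair differences are less than $1$, and for which $\mu$ exceeds a large constant $\mu_*$.

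Start in $\mathcal U$. By Markov's inequality, with probability at least $\frac12$ the $21$ perturbation vectors have norms at most $8\cdot2^k$ at the $k$-th following step, for all $k\ge0$. The pair differences come only from the preceding system perturbation, so we may take $N=16\cdot2^k$ at step $k$. For as long as Steps 2 and 3 apply, we have $\mu\ge4^k\mu_*$ and $\tau\le16\cdot2^{-k}/\mu_*$. By \eqref{contract}, $\vartheta$ then stays small and decays geometrically. The total drift of the $|c_\beta|$ is less than $\frac18$ if the neighborhood is small and $\mu_*$ is large. By induction, Steps 2 and 3 apply forever. Thus the event
\[
\mathcal D=\{\liminf_n4^{-n}\|\Chat_n\|^{1/2}>0\}
\]
has conditional probability at least $\frac12$.

Suppose that $\|\Chat_n\|\le M$. By \eqref{gain}, the analyzed spread is bounded in terms of $M$ and $d$ with probability at least $\frac12$. The independent perturbations $\xi_n^{(k)}$ have a positive density. So the next spread lies in $\mathcal U$ with probability bounded below, and $\Prob(\mathcal D\mid\calF_n)\ge\pi_M>0$ on $\{\|\Chat_n\|\le M\}$. In particular $\Prob(\mathcal D)>0$.

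By L\'evy's zero-one law, $\Prob(\mathcal D\mid\calF_n)\to\unit_{\mathcal D}$. So $\mathcal D$ occurs almost surely on $\{\liminf\|\Chat_n\|<\infty\}$. These two events are disjoint, hence $\|\Chat_n\|\to\infty$ almost surely.

\textbf{Step 5: divergence of the error.} Let $\Phi_{n,s}$ be the product of the matrices $A(I-G_tH)$ over $s\le t<n$. By \eqref{error},
\[
Q_n\succeq\Phi_{n,s+1}(I+AG_sG_s^TA^T)\Phi_{n,s+1}^T\qquad(0\le s<n).
\]
By \eqref{filter},
\[
\Delta\Xhat_n^{(k)}=r^{(n-1)/2}\Phi_{n,1}\Delta\Xhat_1^{(k)}+\sum_{s=1}^{n-1}r^{(n-s)/2}\Phi_{n,s+1}\big(\xi_s^{(k)}-AG_s\zeta_s^{(k)}\big).
\]
The law of large numbers now gives $\|\Chat_n\|^{1/2}\le r^{n/2}\|Q_n\|^{1/2}\,O(n)$ almost surely. On $\mathcal D$, since $r\le2$, we get $\liminf n^28^{-n}\|Q_n\|>0$. This proves the last claim.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclude}
For linear systems satisfying Assumption \ref{aspt}, the tapered LEnKF approximates the Kalman filter locally and uniformly in time, with an ensemble size independent of the dimension. A localized covariance structure is a consequence of the analysis and need not be assumed. The cut-off gain has the same property under a contraction condition, and Theorem \ref{thm:div} shows that some additional condition is necessary. Several questions remain.
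\begin{enumerate}
\item Theorem \ref{thm:main} is a mean square bound over the system noise, but it holds only with high probability over the ensemble noise. We have not proved a time-uniform bound on the unconditional moment $\E[\ehat_n]_i^2$.
\item The factor $l^C$ is not optimized. The ensemble sizes required here are much larger than those used in practice.
\item The proof uses nondegenerate system noise and the nested projections behind Lemma \ref{lem:lip}. It does not cover Schur product localization, square-root filters or nonlinear dynamics.
\end{enumerate}

\end{document}
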